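# Completeness of Program Extraction in Intuitionistic Fixed Point Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Soundness Theorem of Berger and Tsuiki extracts a program from every proof in intuitionistic fixed point logic (IFP) whose axioms are true and disjunction free. We extend it by two axiom schemes, uniformity and continuous choice, and prove that it then has a converse: a sentence is provable if and only if some program realizes it. The schemes use one extra sort, for the domain of realizers. The result covers arbitrary nestings of induction and coinduction, and programs need not be typable. For a class of stream conversions that includes signed digits to Gray code, neither scheme is needed. Without an extra sort, no recursive set of additional axioms is complete in general.

*Keywords:* realizability, program extraction, completeness, induction, coinduction, domain theory

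## 1. Introduction

A realizability interpretation turns a proof of a specification into a program that meets it. Whether every specification met by a program can be reached in this way is a separate question. We answer it for the system IFP of Berger and Tsuiki [1], which adds strictly positive inductive and coinductive definitions to intuitionistic first-order logic.

The Soundness Theorem of [1] extracts a typable program from each IFP proof based on true *non-computational (nc)* axioms, that is, axioms without disjunctions. We add a sort for the Scott domain of realizers and two schemes, *uniformity* U and *continuous choice* C. Our main result, Theorem 2, is the equivalence

$$\mathrm{IFP}+\text{true nc sentences}+\mathrm U+\mathrm C\vdash A\quad\Longleftrightarrow\quad\text{some program realizes }A .$$

Thus the Soundness Theorem holds for a stronger system, and every further axiom compatible with it is already derivable there.

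One would prefer a converse with no new axioms and no new sort. This is false, and we prove that no recursive set of axioms in the original language repairs it. For many specifications, however, including the case study of [1], we show that U and C can be dropped.

*Related work: characterization theorems.* The plan of reducing each formula to a normal form "there is a realizer" is Troelstra's. He used it to axiomatize number realizability, function realizability and modified realizability [5]. Van Oosten treated higher-order arithmetic [6], and Stekelenburg and Frey gave categorical characterizations [7, 8]. Our schemes are domain-theoretic relatives of the uniformity and continuity principles found there.

In higher-order arithmetic the normal form of an arbitrary predicate is postulated, by Shanin's principle. The invariance axioms of the theory behind Minlog postulate it for each formula [9]. Here it is derived: U and C concern only nc relations between domain elements, and the normal form of a coinductive predicate follows from uniformity without a dependent choice axiom.

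*Further related work.* Soundness theorems are known for higher-order and concurrent variants of IFP [2, 3], and for a general framework of uniform realizability [4]. We know of no converse for IFP. Hayashi and Nakano showed that PX can extract every partial recursive function [10]. Our predicates $E_\rho$ adapt the data type predicates of Krivine and Parigot [11] to partial and higher-type objects. We also use Moschovakis' stage comparison [12], Reynolds' defunctionalization [13] and Pitts' construction of relations on domains [14].

*Overview of the paper.* *Section 2* recalls IFP and realizability. *Section 3* expresses in IFP that a domain element is available for computation. *Section 4* proves the main theorem. *Section 5* treats the cases in which the new axioms can be dropped. *Section 6* proves the negative results, and *Section 7* concludes.

## 2. Intuitionistic fixed point logic and realizability

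### 2.1. Formulas, programs and types

IFP is many-sorted intuitionistic first-order logic with equality. It has predicates $\mu\Phi$ and $\nu\Phi$ for each operator $\Phi=\lambda X\lambda\vec x\,A$ in which $X$ is *strictly positive*, that is, occurs in no premise of an implication. Its axioms include $\Phi(\mu\Phi)\subseteq\mu\Phi$ and $\nu\Phi\subseteq\Phi(\nu\Phi)$. Induction infers $\mu\Phi\subseteq P$ from $\Phi(P)\subseteq P$, and coinduction infers $P\subseteq\nu\Phi$ from $P\subseteq\Phi(P)$. Operators are provably monotone, and $\mu\Phi$, $\nu\Phi$ are provably fixed points. Wellfounded induction is induction on the predicate $\mathrm{Acc}(v)\stackrel{\mu}{=}\forall w\,(w\prec v\to\mathrm{Acc}(w))$.

An expression is *nc* if it has no disjunctions and no free predicate variables. It is *Harrop* if it has none in strictly positive position. A *sentence* has no free variables of either kind.

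Programs are built from variables, $\bot$ and the constructors Nil, Left, Right, Pair by case analysis, abstraction, application and the least fixed point operator rec. They denote elements of the canonical solution of

$$D=(\mathrm{Nil}+\mathrm{Left}(D)+\mathrm{Right}(D)+\mathrm{Pair}(D\times D)+\mathrm{Fun}(D\to D))_\bot .$$

A failed case analysis and the application of a non-function yield $\bot$. We identify programs with their values and write $\pi_1,\pi_2$ for the projections.

Types are $\alpha$, $1$, $\rho+\sigma$, $\rho\times\sigma$, $\rho\Rightarrow\sigma$, and $\mathrm{fix}\,\alpha.\rho$ with $\alpha$ strictly positive in $\rho$. A closed type denotes a subdomain $D_\rho$. The typing rules [1, Sect. 3.4] are the usual ones for units, sums, products, functions and rec. In addition, $\bot$ has every type, and a fixed point type may be exchanged with its unfolding. In a closed type the domain of every arrow is closed, and we consider only open types with this property.

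### 2.2. Realizability

Each formula $A$ has a type $\tau(A)$ and a set of realizers; we write $a\mathrel{\mathbf r}A$. A Harrop formula has type $1$, and only Nil can realize it. Nil realizes an nc formula iff that formula is true, and it realizes $\neg A$ iff $A$ has no realizer. For the other formulas the clauses are as follows [1, Sects. 3.6–3.7].

- $A\lor B$ has type $\tau(A)+\tau(B)$. Its realizers are $\mathrm{Left}(a)$ with $a\mathrel{\mathbf r}A$ and $\mathrm{Right}(b)$ with $b\mathrel{\mathbf r}B$.
- For non-Harrop $A,B$, the formula $A\land B$ has the product type and is realized by pairs of realizers. The formula $A\to B$ has the arrow type and is realized by the elements of that type which map realizers to realizers.
- For Harrop $H$, both $H\land B$ and $H\to B$ have type $\tau(B)$. An element $b\in D_{\tau(B)}$ realizes the first if $H$ has a realizer and $b\mathrel{\mathbf r}B$. It realizes the second if $b\mathrel{\mathbf r}B$ whenever $H$ has a realizer.
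- Quantifiers are uniform: $a\mathrel{\mathbf r}\forall x\,A$ iff $\forall x\,(a\mathrel{\mathbf r}A)$, and likewise for $\exists$. They do not change the type.
- A predicate variable $X$ has type $\alpha_X$. The predicates $\mu(\lambda X\,P)$ and $\nu(\lambda X\,P)$ have type $\mathrm{fix}\,\alpha_X.\tau(P)$. Their realizability relations are the least and greatest solutions of the clauses for $P$.

**Theorem 1 (Soundness [1, Sect. 4]).** *From an IFP proof of a sentence $A$ from nc axioms and sentences $B_1,\dots,B_k$ one can compute a program $M$ with $u_1:\tau(B_1),\dots,u_k:\tau(B_k)\vdash M:\tau(A)$. In every model of the nc axioms, $M$ realizes $A$ whenever each $u_i$ realizes $B_i$.*

*Remark.* In [1] this is obtained through a formal system RIFP. The side condition of its Scott induction axiom (viii) is too liberal as printed. It admits the predicate $\lambda b\,(b=\omega\to\mathrm{Nil}=\bot)$, where $\omega=\mathrm{rec}\,\lambda b.\mathrm{Right}(b)$, which is not closed under suprema. The soundness proof needs (viii) only for the predicates $\lambda b\,(b:\alpha)$, where it is true. Theorem 1 is therefore unaffected.

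### 2.3. The domain as a sort

From now on the language has a sort $\delta$, whose terms are the programs, and a predicate $\sqsubseteq$ on it. A *structure* interprets these by $D$ and its order, and interprets the other sorts by nonempty sets. Any language can be extended in this way without changing the realizability of its formulas.

Fix a class $\mathcal K$ of structures, for example a single structure or all models of some nc axioms. We use the following terminology.

- A sentence is *realizable* if one closed program realizes it in every member of $\mathcal K$.
- $\mathcal A$ is the set of nc sentences true in every member of $\mathcal K$.
- $\mathcal V\subseteq\mathcal A$ is the set of nc sentences true in all structures.
- *Provable*, without qualification, means provable in $\mathrm{IFP}(\mathcal V)$.

So, inside a formal proof, an nc statement about $D$ may be justified by ordinary classical mathematics.

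## 3. Available elements

### 3.1. The predicates $E_\rho$

Since quantifiers are uniform, a variable of sort $\delta$ has no computational content. The following predicates supply it. We read $E_\rho(a)$ as "$a$ is *available* at type $\rho$".

$$\begin{aligned}
E_\alpha(a)&:=X_\alpha(a),\qquad E_1(a):=(a=a),\qquad E_{\mathrm{fix}\,\alpha.\rho}:=\nu(\lambda X_\alpha\,E_\rho),\\
E_{\rho+\sigma}(c)&:=c\ne\bot\to\exists a\,(c=\mathrm{Left}(a)\land E_\rho(a))\lor\exists b\,(c=\mathrm{Right}(b)\land E_\sigma(b)),\\
E_{\rho\times\sigma}(c)&:=E_\rho(\pi_1c)\land E_\sigma(\pi_2c),\\
E_{\rho\Rightarrow\sigma}(f)&:=\forall a\,(E_\rho(a)\to E_\sigma(f\,a)).
\end{aligned}$$

A fixed point type and its unfolding have provably equivalent predicates.

**Lemma 1.** *For closed $\rho$ the following are provable.*

(a) $a\sqsubseteq b\land(b\neq\bot\to E_\rho(b))\to E_\rho(a)$.

(b) $E_{\rho\Rightarrow\rho}(f)\to E_\rho(\mathrm{rec}\,f)$.

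(c) $E_\rho(M)$, *for each closed program with* $\vdash M:\rho$.

*Proof.* The nc predicate

$$\mathrm{Fin}(b)\stackrel{\mu}{=}b\ne\bot\to\exists b'\,(b=\mathrm{Right}(b')\land\mathrm{Fin}(b'))$$

defines the chain of elements $\mathrm{Right}^k(\bot)$, with supremum $\omega$. For a predicate $P$ put

$$P^*(a):=\exists g\,\big(a\sqsubseteq g\,\omega\land\forall b\,(\mathrm{Fin}(b)\land g\,b\ne\bot\to P(g\,b))\big).$$

We show by induction on $\rho$ that $(E_\rho[\vec P])^*\subseteq E_\rho[\vec P^*]$ is provable for all predicates $\vec P$ substituted for the $X_\alpha$. Variables and $1$ are trivial. In the next three cases let $g$ witness that $a$ belongs to the left side.

*Product.* The function $\lambda b.\pi_i(g\,b)$ is a witness for $\pi_ia$.

*Arrow.* For an available argument $c$, the function $\lambda b.g\,b\,c$ is a witness for $a\,c$.

*Sum.* Assume $a\ne\bot$. By continuity, $g\,b_0\neq\bot$ for some $b_0$ in Fin. The hypothesis on $g\,b_0$ yields a disjunction; say $g\,b_0$ begins with Left. Then $a=\mathrm{Left}(a')$ and $a'\sqsubseteq g'\omega$, where $g'b=\mathrm{case}\ g\,b\ \mathrm{of}\ \{\mathrm{Left}(c)\to c\}$. If $\mathrm{Fin}(b)$ and $g'b\ne\bot$, then $g\,b=\mathrm{Left}(g'b)$, so the hypothesis on $g\,b$ can only hold by its left disjunct. Hence $g'$ is a witness for $a'$.

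*Fixed point.* For $Q=E_{\mathrm{fix}\,\alpha.\rho}[\vec P]$ we have $Q^*\subseteq(E_\rho[\vec P,Q])^*\subseteq E_\rho[\vec P^*,Q^*]$. Apply coinduction.

Thus $E_\rho^*\subseteq E_\rho$ for closed $\rho$. A constant $g$ gives (a).

For (b), define recursively $g\,b=\mathrm{case}\ b\ \mathrm{of}\ \{\mathrm{Right}(b')\to f(g\,b')\}$, so that $g\,\omega=\mathrm{rec}\,f$. It suffices to prove $E_\rho(g\,b)$ by induction on $\mathrm{Fin}(b)$. By (a) we may assume $g\,b\ne\bot$, hence $b\neq\bot$. The induction hypothesis then gives $b'$ with $b=\mathrm{Right}(b')$ and $E_\rho(g\,b')$. So $g\,b=f(g\,b')$ is available.

For (c), replace free type variables in the typing derivation by $1$. Show by induction on the derivation that a term is available if its free variables are. The rules for $\bot$ and rec follow from (a) and (b). For case analysis on a sum, (a) lets us assume that the result is not $\bot$. Then the analysed term is not $\bot$, and its availability provides the required disjunction. For products, use (a) and

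$$\mathrm{case}\ M\ \mathrm{of}\ \{\mathrm{Pair}(a,b)\to N\}\sqsubseteq N[\pi_1M/a,\pi_2M/b].$$

The other rules are immediate. ∎

### 3.2. Normal elements

The *proper* types are generated as follows. Variables are proper. A sum is proper if each summand is proper or $1$. Products and arrows of proper types are proper. The type $\mathrm{fix}\,\alpha.\rho$ is proper if $\rho$ is proper and contains a $+$ outside the domains of arrows. For proper $\rho$ the predicate $E_\rho$ is non-Harrop and has type $\rho$.

For $\rho$ proper or $1$, define a program $n_\rho$ with a free variable $u_\alpha$ for each free $\alpha$:

$$\begin{aligned}
n_\alpha\,a&=u_\alpha\,a,\qquad n_1\,a=\mathrm{Nil},\qquad n_{\mathrm{fix}\,\alpha.\rho}=\mathrm{rec}\,\lambda u_\alpha.\lambda a.\,n_\rho\,a,\\
n_{\rho+\sigma}\,c&=\mathrm{case}\ c\ \mathrm{of}\ \{\mathrm{Left}(a)\to\mathrm{Left}(n_\rho a);\ \mathrm{Right}(b)\to\mathrm{Right}(n_\sigma b)\},\\
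n_{\rho\times\sigma}\,c&=\mathrm{Pair}(n_\rho(\pi_1c),n_\sigma(\pi_2c)),\\
n_{\rho\Rightarrow\sigma}\,f&=\lambda a.\,n_\sigma(f(n_\rho a)).
\end{aligned}$$

For closed $\rho$ we have $\vdash n_\rho:\rho\Rightarrow\rho$. A fixed point type and its unfolding have the same $n$.

**Lemma 2.** *For closed $\rho$, the function $n_\rho$ is idempotent and maps $D$ into $D_\rho$.*

*Proof.* Show by induction on open types that $n_\rho[\vec u]\circ n_\rho[\vec v]=n_\rho[\vec u\circ\vec v]$, and that $n_\rho[\vec u]$ maps $D$ into the subdomain of $\rho$ if each $u_\alpha$ maps $D$ into that of $\alpha$. Sums and products are direct. Arrows use idempotence at their closed domain. For a fixed point, prove both claims for the $k$-th approximations of rec by induction on $k$, and take suprema. ∎

We call $a$ *normal*, and write $a\in|\rho|$, if the nc formula $n_\rho a=a$ holds. Thus $|1|=\{\mathrm{Nil}\}$ and $|\rho\times\sigma|=\mathrm{Pair}(|\rho|,|\sigma|)$, while $|\rho+\sigma|$ consists of $\bot$, $\mathrm{Left}(|\rho|)$ and $\mathrm{Right}(|\sigma|)$. Elements of $|\rho\Rightarrow\sigma|$ take their values in $|\sigma|$.

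**Lemma 3.** *Let $\rho$ be closed and proper, and let $a,c\in D$.*

(a) *If $c\mathrel{\mathbf r}E_\rho(a)$, then $n_\rho a\sqsubseteq n_\rho c$.*

(b) *If $a\sqsubseteq n_\rho c$, then $n_\rho c\mathrel{\mathbf r}E_\rho(a)$. In particular, a normal $a$ realizes $E_\rho(a)$.*

*Proof.* We generalize to open types that are proper or $1$. Let $\zeta$ assign closed proper types to the variables, and interpret realizability of each $X_\alpha$ by a relation $T_\alpha$.

For (a), assume that $T_\alpha(a,c)$ implies $u_\alpha a\sqsubseteq u_\alpha c$, and prove the claim for $n_\rho[\vec u]$. For (b), assume that $a\sqsubseteq n_{\alpha\zeta}c$ implies $T_\alpha(a,n_{\alpha\zeta}c)$, and prove the claim for $n_{\rho\zeta}$. We use simultaneous induction on $\rho$. The typing conditions in the realizability clauses hold by Lemma 2. Variables, $1$, sums and products follow by unfolding the definitions.

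*Arrow $\sigma\Rightarrow\theta$.* For (a), let $g$ realize $E(f)$. For every $d$, the element $n_\sigma d$ realizes $E_\sigma(n_\sigma d)$ by (b). Hence $g(n_\sigma d)$ realizes $E_\theta(f(n_\sigma d))$. By (a) for $\theta$ we get $(nf)\,d\sqsubseteq(ng)\,d$.

For (b), let $f\sqsubseteq ng$ and $c\mathrel{\mathbf r}E_\sigma(a)$. By (a), $n_\sigma a\sqsubseteq n_\sigma c$. Therefore $f\,a\sqsubseteq(ng)\,a\sqsubseteq(ng)\,c=n_\theta(g(n_\sigma c))$, and (b) for $\theta$ applies.

*Fixed point.* For (a), the induction hypothesis gives the inequality for each finite approximation of rec in turn. Take suprema. For (b), it shows that $\{(a,nc)\mid a\sqsubseteq nc\}$ is a post-fixed point of the realizability operator, so it lies in the greatest fixed point. ∎

### 3.3. Untyped programs

**Lemma 4.** *For each closed program $N$ and closed proper type $\rho$ one can compute a closed $N'$ with $\vdash N':\rho$ and $n_\rho N\sqsubseteq n_\rho N'$. Consequently $E_\rho(n_\rho N)$ is provable.*

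*Proof.* The consequence follows from Lemma 1(a),(c). We obtain $N'$ by defunctionalization [13].

Let $\mathcal T$ be the finite set of closed types generated from $\rho$ by taking components and unfoldings. List the abstractions in $N$ as $\lambda a.M_j$, with free variables $\vec y_j$. Let $V$ be the recursive sum type with these constructors:

- a copy $C'$ of each constructor $C$, with arguments in $V$;
- $\mathrm{Clo}_j$, with one argument in $V$ for each variable in $\vec y_j$;
- $\mathrm{Ext}_\kappa$, with one argument of type $\kappa$, for each arrow type $\kappa\in\mathcal T$.

This type is strictly positive. Translate each subterm $M$ of $N$ to a term $M^\bullet:V$. Variables and $\bot$ are kept, constructors and patterns are primed, and

$$(\lambda a.M_j)^\bullet=\mathrm{Clo}_j(\vec y_j),\qquad(M\,K)^\bullet=\mathrm{ap}\,M^\bullet K^\bullet,\qquad(\mathrm{rec}\,M)^\bullet=\mathrm{rec}\,(\mathrm{ap}\,M^\bullet).$$

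Here $\mathrm{ap}:V\Rightarrow V\Rightarrow V$, $\mathrm{up}_\sigma:\sigma\Rightarrow V$ and $\mathrm{dn}_\sigma:V\Rightarrow\sigma$, for $\sigma\in\mathcal T$, are defined by a typable simultaneous recursion:

$$\begin{aligned}
\mathrm{ap}\,(\mathrm{Clo}_j(\vec y_j))\,a&=M_j^\bullet,&
\mathrm{ap}\,(\mathrm{Ext}_{\sigma\Rightarrow\theta}f)\,v&=\mathrm{up}_\theta(f(n_\sigma(\mathrm{dn}_\sigma v))),\\
\mathrm{up}_{\sigma\Rightarrow\theta}\,f&=\mathrm{Ext}_{\sigma\Rightarrow\theta}f,&
\mathrm{dn}_{\sigma\Rightarrow\theta}\,v&=\lambda x.\,\mathrm{dn}_\theta(\mathrm{ap}\,v\,(\mathrm{up}_\sigma x)).
\end{aligned}$$

In other cases ap returns $\bot$. At $1$, sums and products, up and dn follow the equations for $n$, with primed constructors in the output and input respectively. At a fixed point type they agree with the maps for its unfolding.

There is a relation $\lhd$ on $D$ whose sections $\{d\mid d\lhd v\}$ are Scott closed, and such that $d\lhd v$ holds exactly when

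- $d=\bot$; or
- $d=C(\vec d)$ and $v=C'(\vec v)$, with $d_i\lhd v_i$ for all $i$; or
- $d=\mathrm{Fun}(f)$, and $e\lhd w$ implies $f(e)\lhd\mathrm{ap}\,v\,w$ for all $e,w$.

This is Pitts' argument [14]. Write the clauses as $F(R^-,R^+)$, with $R^-$ for the hypothesis $e\lhd w$. Tarski's theorem gives relations with nonempty Scott closed sections such that $R^+=F(R^-,R^+)$ and $R^-=F(R^+,R^-)$. The identity on $D$ is the supremum of the strict maps given by $p_0=\bot$, $p_{k+1}C(\vec d)=C(p_k\vec d)$ and $p_{k+1}\mathrm{Fun}(f)=\mathrm{Fun}(p_k\circ f\circ p_k)$. By induction on $k$, applying $p_k$ in the first argument maps each of $R^-,R^+$ into the other. Hence they coincide.

Induction on $M$ now gives $M\lhd M^\bullet$ in related environments. Each case but rec is a clause of $\lhd$. For rec, let $d\lhd v$ and $w=\mathrm{rec}(\mathrm{ap}\,v)$. Then $d^k\bot\lhd w$ for all $k$, so $\mathrm{rec}\,d\lhd w$.

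Say that $h$ *fits* $\sigma\in\mathcal T$ if, for all $a,d,v$,

$$h\,a\lhd\mathrm{up}_\sigma a,\qquad\text{and}\qquad d\lhd v\ \text{ implies }\ h\,d\sqsubseteq n_\sigma(\mathrm{dn}_\sigma v).$$

We show by induction on open $\sigma$ with $\sigma\zeta\in\mathcal T$ that $n_\sigma[\vec u]$ fits $\sigma\zeta$ if each $u_\alpha$ fits $\alpha\zeta$. Variables, $1$, sums and products are direct. Fixed points follow because $\bot$ fits and fitting is preserved by suprema of chains.

For $\sigma\Rightarrow\theta$, put $h=n_\theta[\vec u]$ and let $d\lhd v$. The first condition follows from

$$h(f(n_\sigma d))\sqsubseteq h(f(n_\sigma(\mathrm{dn}\,v)))\lhd\mathrm{ap}\,(\mathrm{Ext}\,f)\,v.$$

For the second, $n_\sigma x\lhd\mathrm{up}(n_\sigma x)$ by idempotence. Hence $d(n_\sigma x)\lhd\mathrm{ap}\,v\,(\mathrm{up}(n_\sigma x))$, and so $h(d(n_\sigma x))\sqsubseteq n_{\theta\zeta}((\mathrm{dn}\,v)(n_\sigma x))$, as required.

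Thus $n_\rho$ fits $\rho$, and we take $N'=\mathrm{dn}_\rho N^\bullet$. ∎

## 4. Completeness

We abbreviate

$$\exists^\rho a\,B:=\exists a\,(a\in|\rho|\land E_\rho(a)\land B),\qquad\forall^\rho a\,B:=\forall a\,(a\in|\rho|\land E_\rho(a)\to B).$$

The two schemes consist of the universal closures of the following formulas. Here $\rho,\sigma$ are closed proper types, and $H,K$ are nc and may have parameters.

$$\forall\vec x\,\big(H(\vec x)\to\exists^\sigma b\,K(\vec x,b)\big)\ \to\ \exists^\sigma c\,\forall\vec x\,\big(H(\vec x)\to\exists b\in|\sigma|\,(b\sqsubseteq c\land K(\vec x,b))\big)\tag{U}$$

$$\forall^\rho a\,\exists^\sigma b\,K(a,b)\ \to\ \exists^{\rho\Rightarrow\sigma}f\ \forall a\in|\rho|\ \exists b\in|\sigma|\,(b\sqsubseteq f\,a\land K(a,b))\tag{C}$$

U says that witnesses obtained without computational information about $\vec x$ have a common available bound. C says that witnesses depending on an available argument are bounded by an available continuous function.

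**Theorem 2 (Soundness and Completeness).** *For every sentence $A$ the following are equivalent.*

(a) *$A$ is provable in $\mathrm{IFP}(\mathcal A)+\mathrm U+\mathrm C$.*

(b) *Some closed program $M$ with $\vdash M:\tau(A)$ realizes $A$ throughout $\mathcal K$.*

(c) *Some closed program realizes $A$ throughout $\mathcal K$.*

*Proofs and programs can be computed from each other. The proof computed from a program uses at most one nc axiom outside $\mathcal V$.*

*Remarks.* 1. The implication from (a) to (b) extends program extraction to U and C. The converse shows that this extension is maximal: every realizable axiom is derivable in it.

2. By the equivalence of (b) and (c), the type system excludes no solvable specification, although it has only strictly positive recursive types.

### 4.1. Realizing the axioms

**Lemma 5.** *In every structure, $n_\sigma$ realizes U and $n_{\rho\Rightarrow\sigma}$ realizes C.*

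*Proof.* Both sides of U have type $\sigma$. Let $d$ realize its premise, and put $c=n_\sigma d$. If $H(\vec x)$, then $d\mathrel{\mathbf r}E_\sigma(b)$ for some normal $b$ with $K(\vec x,b)$. By Lemma 3, $b\sqsubseteq c$ and $c\mathrel{\mathbf r}E_\sigma(c)$. So $c$ realizes the conclusion.

Both sides of C have type $\rho\Rightarrow\sigma$. Let $g$ realize its premise, and put $f=n_{\rho\Rightarrow\sigma}g$. A normal $a$ realizes $E_\rho(a)$, so $g\,a\mathrel{\mathbf r}E_\sigma(b)$ for some normal $b$ with $K(a,b)$. Then $b\sqsubseteq n_\sigma(g\,a)=f\,a$. Also $f\mathrel{\mathbf r}E_{\rho\Rightarrow\sigma}(f)$, so $f$ realizes the conclusion. ∎

### 4.2. Stages of a coinductive predicate

Let $\Psi$ be an nc operator, possibly with object parameters. In a structure its *approximants* are $W_\xi=\Psi(W_{<\xi})$, where $W_{<\xi}=\bigcap_{\eta<\xi}W_\eta$. The next lemma is a form of the Stage Comparison Theorem [12].

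**Lemma 6.** *There is an nc relation $\prec$ on argument tuples of $\Psi$ with the following properties in every structure. It is wellfounded, each set $V_v:=\lambda u\,\neg(u\prec v)$ is an intersection of approximants, and*

$$V_v=\bigcap_{w\prec v}\Psi(V_w),\qquad\nu\Psi=\bigcap_w\Psi(V_w).$$

*Proof.* Let $\|u\|$ be the least $\xi$ with $u\notin W_\xi$, or $\infty$ if there is none. Let $u\prec v$ mean $\|u\|<\|v\|$. Then $V_v=W_{<\|v\|}$ and $\Psi(V_v)=W_{\|v\|}$, where both are $\nu\Psi$ if $\|v\|=\infty$. This gives the inclusions from left to right. The reverse inclusions hold because $u\notin\Psi(V_u)$ whenever $\|u\|<\infty$.

For definability, put $\Psi'(X)=X\cap\Psi(X)$ and

$$\Gamma(T)(u,v):\iff u\notin\Psi'\big(\{u'\mid v\notin\Psi'(\{v'\mid T(u',v')\})\}\big).$$

Here $T$ occurs positively. Suppose that $T(u',v')$ means $\|u'\|<\xi$ and $\|u'\|\le\|v'\|$. The inner set is then $W_{<\|u'\|}$ if $\|u'\|<\xi$, and is empty otherwise. So the outer set is $W_{<\min(\xi,\|v\|)}$, and $\Gamma(T)(u,v)$ means $\|u\|\le\min(\xi,\|v\|)$.

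By transfinite induction, the least fixed point $T$ of $\Gamma$ is given by $\|u\|<\infty$ and $\|u\|\le\|v\|$. Hence $u\prec v$ iff $T(u,u)\land\neg T(v,u)$.

Finally, this formula of classical fixed point logic is equivalent in all structures to an nc formula. Push negations to the atoms, dualizing $\mu$ and $\nu$. Then replace each $B\lor B'$ by $\exists z\,((z=\bot\to B)\land(z\ne\bot\to B'))$. All fixed point variables are now strictly positive. ∎

### 4.3. The normal form

*Proper formulas* are generated by

$$X(\vec t),\quad A'\lor B',\quad A\land B,\quad H\to B,\quad A\to B,\quad\forall x\,A,\quad\exists x\,A,\quad\Box(\lambda X\lambda\vec x\,(A'\lor B'))(\vec t).$$

Here $\Box\in\{\mu,\nu\}$, the formulas $A,B$ are proper, $A',B'$ are proper or nc, and $H$ is nc. The premise of $A\to B$ must have no free predicate variables. Proper formulas have proper types.

Every sentence is equivalent in IFP to a proper one. Replace each maximal nc subformula $H$ that is not a premise by $H\lor H$, and the body $B$ of each remaining non-nc fixed point by $B\lor B$.

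For $A$ proper or nc we define a disjunction free formula $a\Vdash A$. It uses a predicate variable $\tilde X$ with one more argument for each $X$.

$$\begin{aligned}
a\Vdash H&:=H,\qquad\qquad a\Vdash X(\vec t):=\tilde X(\vec t,a),\\
c\Vdash A\lor B&:=c\ne\bot\land\forall a\,(c=\mathrm{Left}(a)\to a\Vdash A)\land\forall b\,(c=\mathrm{Right}(b)\to b\Vdash B),\\
c\Vdash A\land B&:=(\pi_1c\Vdash A)\land(\pi_2c\Vdash B),\\
b\Vdash H\to B&:=H\to b\Vdash B,\\
f\Vdash A\to B&:=\forall a\in|\tau(A)|\,(a\Vdash A\to f\,a\Vdash B),\\
a\Vdash\Diamond x\,A&:=\Diamond x\,(a\Vdash A)\qquad(\Diamond\in\{\forall,\exists\}),\\
a\Vdash\Box(\lambda X\lambda\vec x\,A)(\vec t)&:=\Box(\lambda\tilde X\lambda(\vec x,a)\,(a\Vdash A))(\vec t,a).
\end{aligned}$$

The first clause takes precedence. Each $\tilde X$ occurs strictly positively.

Let $X_i$ be the free predicate variables of $A$. Assign closed proper types $\rho_i$ to the $\alpha_{X_i}$, and let $\sigma$ be the resulting instance of $\tau(A)$. For predicates $Z_i$, write $a\Vdash_{\vec Z}A$ for the result of substituting $Z_i$ for $\tilde X_i$. Put

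$$Z_i^\exists:=\lambda\vec x\,\exists^{\rho_i}a\,Z_i(\vec x,a).$$

Call an nc predicate *upward closed* if it is upward closed in its last argument, among the normal elements of the relevant type, in all structures and for all parameters. If the $Z_i$ are upward closed, so is $a\Vdash_{\vec Z}A$. This follows by induction on $A$. At fixed points use transfinite iteration, since unions and intersections preserve the property.

**Lemma 7 (Normal form).** *The system $\mathrm{IFP}(\mathcal V)+\mathrm U+\mathrm C$ proves*

1. $\exists^\sigma a\,(a\Vdash_{\vec Z}A)\to A[\vec Z^\exists/\vec X]$, *for arbitrary predicates $\vec Z$;*
2. *the converse, for upward closed nc predicates $\vec Z$.*

*Proof.* We use simultaneous induction on $A$ and omit $\vec Z$ from the notation. For nc formulas use Nil. Variables and $\exists$ are immediate, and conjunction uses pairing and projections.

*Disjunction.* For (1), $c\Vdash A\lor B$ gives $c\neq\bot$. So $E(c)$ yields, say, $c=\mathrm{Left}(a)$ with $a$ available. Then $a$ is normal and $a\Vdash A$, and the induction hypothesis applies. For (2), use the injections.

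*Universal quantifiers and nc premises.* Part (1) is immediate. Part (2) follows from the induction hypothesis by U and upward closure.

*Implication $A\to B$ with proper premise.* Let $\rho$ and $\theta$ be the types of $A$ and $B$. For (1), let $f\Vdash A\to B$ with $f$ normal and available, and assume $A$. By (2) for $A$ there is a normal available $a\Vdash A$. Then $f\,a$ is normal and available and $f\,a\Vdash B$. Now (1) for $B$ applies.

For (2), assume $A\to B$. By (1) for $A$ and (2) for $B$,

$$\forall^\rho a\,\big(a\Vdash A\to\exists^\theta b\,(b\Vdash B)\big).$$

By U with empty $\vec x$, and upward closure, $\forall^\rho a\,\exists^\theta b\,(a\Vdash A\to b\Vdash B)$. By C and upward closure there is a normal available $f\Vdash A\to B$.

*Fixed points.* Let $\Phi$ be the operator with $\vec Z^\exists$ substituted, and let $\Psi$ be its $\Vdash$-translation with $\vec Z$ substituted. Let $\rho$ be the type of the fixed point. Since $\rho$ and its unfolding have the same normal and the same available elements, the induction hypotheses give

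$$\Psi(Y)^\exists\subseteq\Phi(Y^\exists)\quad\text{for every }Y,\tag{I}$$

and, in the situation of (2),

$$\Phi(Y^\exists)\subseteq\Psi(Y)^\exists\quad\text{for upward closed nc }Y.\tag{II}$$

*Part (1) for $\mu$.* Put $Y(\vec x,a):=(a\in|\rho|\land E_\rho(a)\to\mu\Phi(\vec x))$. Then $Y^\exists\subseteq\mu\Phi$. By (I), $\Psi(Y)^\exists\subseteq\Phi(\mu\Phi)\subseteq\mu\Phi$, which says $\Psi(Y)\subseteq Y$. Induction gives $\mu\Psi\subseteq Y$, that is, $(\mu\Psi)^\exists\subseteq\mu\Phi$.

*Part (1) for $\nu$.* By (I), $(\nu\Psi)^\exists\subseteq\Psi(\nu\Psi)^\exists\subseteq\Phi((\nu\Psi)^\exists)$. Apply coinduction.

*Part (2) for $\mu$.* By (II), $\Phi((\mu\Psi)^\exists)\subseteq\Psi(\mu\Psi)^\exists\subseteq(\mu\Psi)^\exists$. Apply induction.

*Part (2) for $\nu$.* Take $\prec$ and $V_v$ from Lemma 6. The predicates $V_v$ and $\Psi(V_v)$ are nc and upward closed. The sentence $\forall v\,\mathrm{Acc}(v)$ and the two equations of Lemma 6 belong to $\mathcal V$. We prove

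$$\nu\Phi\subseteq\Psi(V_v)^\exists\tag{III}$$

by wellfounded induction on $v$. Assume (III) for all $w\prec v$, and let $\nu\Phi(\vec x)$. Then

$$\forall w\,\big(w\prec v\to\exists^\rho a\,\Psi(V_w)(\vec x,a)\big).$$

By U and upward closure, a single normal available $a$ serves for all $w\prec v$. The first equation of Lemma 6 gives $V_v(\vec x,a)$. We have shown $\nu\Phi\subseteq V_v^\exists$. Hence, by (II),

$$\nu\Phi\subseteq\Phi(\nu\Phi)\subseteq\Phi(V_v^\exists)\subseteq\Psi(V_v)^\exists .$$

This proves (III) for every $v$. One more application of U, with the second equation of Lemma 6, yields $\nu\Phi\subseteq(\nu\Psi)^\exists$. ∎

### 4.4. Proof of Theorem 2

Theorem 1 and Lemma 5 show that (a) implies (b). Trivially (b) implies (c).

Assume (c). Let $A'$ be the proper form of $A$, and put $\rho=\tau(A')$. By Lemma 7(2), $\exists^\rho a\,(a\Vdash A')$ follows from $A$, U, C and $\mathcal V$. From a program realizing $A$, Theorem 1 and Lemma 5 therefore produce a closed program $N$ that realizes this sentence throughout $\mathcal K$.

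In each member of $\mathcal K$ there is thus a normal $a$ with $a\Vdash A'$ and $N\mathrel{\mathbf r}E_\rho(a)$. By Lemma 3(a), $a\sqsubseteq n_\rho N$. By upward closure, the nc sentence

$$n_\rho N\Vdash A'$$

is true throughout $\mathcal K$, so it belongs to $\mathcal A$. The element $n_\rho N$ is normal, and it is provably available by Lemma 4. Lemma 7(1) now gives $A'$, and hence $A$.

All constructions are effective. The displayed sentence is the only nc axiom used that need not belong to $\mathcal V$. ∎

## 5. Completeness without the new axioms

### 5.1. Restricted premises

The *level* of a formula counts nested premises that are not nc. Atoms have level $0$. If $A$ is not nc, the level of $A\to B$ is $\max(\mathrm{lev}(A)+1,\mathrm{lev}(B))$. In all other cases it is the maximal level of the components. A formula is *finitary* if it is built from nc formulas and atoms $X(\vec t)$ by $\land,\lor,\exists,\mu$.

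**Theorem 3.** *Let $A$ be a realizable sentence. If $A$ has level at most $1$, then $\mathrm{IFP}(\mathcal A)+\mathrm U$ proves $A$. If every premise in $A$ is finitary, then $\mathrm{IFP}(\mathcal A)$ proves $A$.*

*Proof.* Passing to the proper form preserves both hypotheses. The derivation in Section 4.4 uses Lemma 7(1) for $A'$; part (2) for $A'$ served only to find $N$. In part (1), the new axioms enter only through part (2) for premises. Part (2) does not use C at level $0$, and it uses neither scheme for finitary formulas. ∎

### 5.2. Stream representations

The signed digit predicate of [1] is $\mathbf S(x)\stackrel{\nu}{=}\exists d\in\{-1,0,1\}\,(|2x-d|\le1\land\mathbf S(2x-d))$. It is not finitary, but premises of this kind can also be handled without U.

**Theorem 4.** *Let $P(\vec x)\stackrel{\nu}{=}\exists\vec y\,(F(\vec x,\vec y)\land P(\vec y))$. Let $B$ be built from finitary formulas and atoms $X(\vec t)$ by $\land,\lor,\forall,\nu$ and implications with finitary premises. Here $F$ is finitary, and none of these finitary formulas has free predicate variables. If the sentence $\forall\vec x\,(P(\vec x)\to B)$ is realizable, then $\mathrm{IFP}(\mathcal A)$ proves it.*

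The Cauchy and Gray code predicates of [1] are allowed in $B$. So is $\mathbf S$, when written with three disjuncts. For example, if a function symbol $f$ denotes a computable map of $[-1,1]$ into itself, then $\forall x\,(\mathbf S(x)\to\mathbf S(f(x)))$ has an IFP proof from true nc axioms.

*Proof.* We may take $F$ and $B$ proper. Both parts of Lemma 7 hold for finitary formulas without U and C. By induction on a finitary $F'$, each normal $c\Vdash F'$ is a *finite datum*, that is, a finite tree of constructors without $\bot$. Put $\theta=\tau(F)$, and define the nc predicate

$$\mathrm{Run}(\vec y,a)\stackrel{\nu}{=}\exists d,a',\vec z\,\big(a=\mathrm{Pair}(d,a')\land d\in|\theta|\land d\Vdash F(\vec y,\vec z)\land\mathrm{Run}(\vec z,a')\big).$$

*Runs exist.* The implication $P(\vec y)\to\exists a\,\mathrm{Run}(\vec y,a)$ is provable. Indeed, by coinduction and Lemma 7(2), $P$ is contained in the nc predicate obtained by replacing $F$ with $\exists d\in|\theta|\,(d\Vdash F)$ in its definition. That this predicate implies the existence of a run is a sentence of $\mathcal V$.

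*A program on runs.* Runs are normal at the proper type $\kappa=\mathrm{fix}\,\alpha.\theta\times\alpha$. Coinduction and Lemma 7(1) give $E_\kappa(a)\land\mathrm{Run}(\vec x,a)\to P(\vec x)$. By Theorem 2 and Lemma 7(2), some closed program $h$ therefore realizes

$$\forall\vec x,a\,\big(E_\kappa(a)\land\mathrm{Run}(\vec x,a)\to\exists^{\tau(B)}b\,(b\Vdash B)\big).$$

Put $g=n_{\tau(B)}\circ h$. By Lemma 3 and upward closure, $\mathcal A$ contains the sentence that $g\,a$ is normal and $g\,a\Vdash B$ for every run $a$ from $\vec x$.

*Codes.* Code programs and other finite objects by numerals of type $\mathrm{fix}\,\alpha.1+\alpha$. Write $\mathrm{Num}(e)$ if $e$ is an available numeral. Write $\{e\}$ for the value of the closed program coded by $e$; this is a term, using a self-interpreter. Computable functions on numerals are programmable, and so are the coding and decoding of finite data. By Lemma 4 all these operations provably preserve availability on normal arguments with normal results.

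For an nc predicate $Z$ with last argument of type $\rho$, put

$$Z^\diamond(\vec x):=\exists e,\vec y\,\Big(\mathrm{Num}(e)\land P(\vec y)\land\forall a\,\big(\mathrm{Run}(\vec y,a)\to\{e\}a\in|\rho|\land Z(\vec x,\{e\}a)\big)\Big).$$

We prove $(\lambda b\,(b\Vdash_{\vec Z}B'))^\diamond\to B'[\vec Z^\diamond/\vec X]$ by induction on the subformulas $B'$ of $B$, treating finitary ones as base cases. The theorem follows by taking for $e$ a code of $g$.

Variables, $\forall$ and nc premises are immediate. For nc formulas use the existence of a run. For conjunction, compose $\{e\}$ with a projection. For a proper finitary premise, Lemma 7(2) supplies an available finite datum $c$, and we pass to a code of $\lambda a.\{e\}\,a\,c$. For $\nu$, the induction hypothesis gives $(\nu\Psi)^\diamond\subseteq\Phi((\nu\Psi)^\diamond)$, and coinduction applies.

Disjunctions and proper finitary formulas remain. Let $O$ be $\{\mathrm{Left}(\bot),\mathrm{Right}(\bot)\}$ in the first case, and the set of finite data in the second. For each run $a$ from $\vec y$, some member of $O$ lies below $\{e\}a$. Say that a list $s=d_0\dots d_{k-1}$ of normal elements *leads to* $\vec z$ if there are $\vec y=\vec y_0,\dots,\vec y_k=\vec z$ with $d_i\Vdash F(\vec y_i,\vec y_{i+1})$. Write $s:a$ for the stream $a$ prefixed by $s$.

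*Claim.* There are $s$, $\vec z$ and $c\in O$ such that $s$ leads to $\vec z$, $P(\vec z)$ holds, $c\sqsubseteq\{e\}(s:\bot)$, and the codes of $s$ and $c$ are available.

By the second Adequacy Theorem of [1, Sect. 6], the constructor part of the value of a closed program is the supremum of a computable increasing sequence of finite approximations. On a list $s$ of length $k$, test whether a member of $O$ lies below the $k$-th approximation of $\{e\}(s':\bot)$ for some prefix $s'$ of $s$. This test is computable. By continuity it succeeds on some prefix of every run from $\vec y$.

Put $(sd,\vec z')\prec(s,\vec z)$ if the test fails on $s$, $d$ is normal, and $d\Vdash F(\vec z,\vec z')$. An infinite descending chain from $(\langle\rangle,\vec y)$ would yield a run on which the test always fails. So $(\langle\rangle,\vec y)$ is accessible, by an axiom of $\mathcal V$.

By wellfounded induction, the claim follows from any accessible pair $(s,\vec z)$ for which $s$ leads to $\vec z$, its code is available, and $P(\vec z)$ holds. For such a pair the outcome of the test is available. If it succeeds we are done. Otherwise, unfold $P(\vec z)$ and use Lemma 7(2) to obtain an available $d$ and a smaller pair. This proves the claim.

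Now replace $e$ by a code of $\lambda a.\{e\}(s:a)$, and $\vec y$ by $\vec z$. The hypothesis is preserved, and all values on runs lie above $c$. For a disjunction, $c$ tells us the disjunct. Remove the outer constructor and use the induction hypothesis. For a finitary $B'$, all values on runs equal $c$, and a run exists. So $c$ is normal and available with $c\Vdash B'$, and Lemma 7(1) gives $B'$. ∎

## 6. Limits of axiomatization

**Theorem 5.** *Let $\mathcal K$ be nonempty.*

(a) *Some realizable sentence of level $1$ is unprovable in $\mathrm{IFP}(\mathcal A)$.*

(b) *Some realizable sentence of level $2$ is unprovable in $\mathrm{IFP}(\mathcal A)+\mathrm U$.*

(c) *Let $L$ be the language of arithmetic with primitive recursive function symbols, without the sort $\delta$, interpreted in the standard model. For no $\Sigma^1_2$ set $\Theta$ of $L$-sentences, and hence for no recursive one, are the realizable $L$-sentences exactly those provable from $\Theta$ and the true nc $L$-sentences.*

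*Proof.* (a) As in [1, Sect. 3.7], the sentence $\neg\forall x\,(x=\bot\lor x\neq\bot)$ is realizable because quantifiers are uniform. It is classically false, whereas the theorems of $\mathrm{IFP}(\mathcal A)$ are true in $\mathcal K$.

(b) Let $\rho=\mathrm{fix}\,\alpha.\alpha+\alpha$, whose elements are the finite and infinite sequences of Left and Right. By Lemma 3(b), the sentence $\forall a\in|\rho|\,\neg\neg E_\rho(a)$ is realizable.

Now allow only computable elements of $D$ as realizers, while $\delta$ still denotes all of $D$. The formal soundness proof of [1] applies, because the RIFP axioms it uses remain true. Indeed, the computable elements are closed under the program constructs and include the compact elements, so they determine continuous functions and subdomains.

Lemma 3 remains true for computable $c$. The only change is in the arrow case of its part (a), where one takes $d$ compact and then uses continuity. Hence U is still realized. But a non-computable infinite sequence $a$ is maximal, so by Lemma 3(a) the formula $E_\rho(a)$ has no computable realizer. The sentence is therefore not realized in this interpretation.

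(c) A fixed point sentence is true iff the verifier has a winning strategy in its evaluation game, which is a parity game [15]. Over the natural numbers the arena is countable and uniformly computable. Thus the set of true nc sentences is $\Sigma^1_2$, and so is the set of consequences of these sentences and $\Theta$. It suffices to show that realizability is $\Pi^1_2$-hard.

Choose a primitive recursive $T$, expressed by an equation, such that

$$Q=\{e\mid\forall\beta\in2^{\mathbb N}\ \exists\gamma\in\mathbb N^{\mathbb N}\ \forall m\ T(e,\beta{\restriction}m,\gamma{\restriction}m)\}$$

is $\Pi^1_2$-complete. On codes of finite sequences define

$$Y_e(s,t)\stackrel{\mu}{=}T(e,s,t)\to\big(\forall k\,Y_e(s0,tk)\big)\lor\big(\forall k\,Y_e(s1,tk)\big).$$

This predicate has the type $\rho$ of part (b). Identify Left and Right with $0$ and $1$. Let $T_\beta$ be the tree of all $t$ such that $T(e,\beta{\restriction}j,t{\restriction}j)$ for all $j\le|t|$.

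Suppose $T_\beta$ is wellfounded. Let $t$ be the root or a child of a node of $T_\beta$. By induction on the tree, $\beta$ with its first $|t|$ digits removed realizes $Y_e(\beta{\restriction}|t|,t)$. If $t\notin T_\beta$, the premise is false. Otherwise the next digit selects a disjunct, and the remaining digits serve uniformly for all $k$.

Conversely, let $a\mathrel{\mathbf r}Y_e(s,t)$ with $|s|=|t|$, and let $\beta$ extend $s$ followed by the digits of $a$. Induction on the realizability relation shows that $T_\beta$ has no infinite path through $t$.

Hence $Y_e(\langle\rangle,\langle\rangle)$ has a realizer in $D$ iff some $T_\beta$ is wellfounded. So $\neg Y_e(\langle\rangle,\langle\rangle)$ is realizable iff $e\in Q$. ∎

## 7. Conclusion

Uniformity and continuous choice, together with the true nc sentences, axiomatize realizability for all sentences of IFP. Uniformity suffices at level $1$ but not at level $2$. Neither scheme is needed for finitary premises or for the stream conversions of Theorem 4. The extra sort cannot in general be replaced by a recursive list of axioms.

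We have not treated formulas with free predicate variables, or operators that are positive but not strictly positive. We also leave open whether Theorem 4 extends to premises with nested induction and coinduction.
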